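\documentclass[aps,preprint,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\allowdisplaybreaks
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large \textbf{Constraints on Scalars and Gravity in 2T Field Theory}}

{\Large \textbf{to All Orders in Derivatives}}

{\vskip1.0cm} \textbf{Abstract}
\end{center}

The restrictions that Sp$(2,R)$ places on gravity and scalar fields in $d+2$
dimensions are known for actions with two derivatives. Here I treat any number
of derivatives. The conformal shadow of every consistent 2T action is Weyl
invariant. Conversely, a parity even Weyl invariant Lagrangian in $d$
dimensions, copied into $d+2$ dimensions with unchanged coefficients, is
completed to a consistent 2T action by an explicit formula. The one hypothesis,
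that its invariance does not rest on Schouten identities, is automatic up to
$d$ derivatives and can be arranged at all orders if there is a compensator.
The formula comes from a superspace with two anticommuting coordinates, and at
two derivatives it gives exactly the action of Bars. With a compensator every
Weyl invariant action is a shadow. If instead the couplings are regular at the
scale invariant point of field space, the shadows are precisely the parity even ones.

\section{Prologue: The role of the number $d$ in $d+2$ dimensions}

Two-time physics rests on an Sp$(2,R)$ gauge symmetry of the phase space of a
particle in $d+2$ dimensions \cite{phaseSpace}. In a gravitational background
its generators are $W(X)$, $V^{M}(X)P_{M}$ and $G^{MN}(X)P_{M}P_{N}$. They
close only if the background obeys certain kinematic equations, which a field
theory for these backgrounds must respect. Extending
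\cite{2tGravity}, Bars \cite{Bars} found that with two derivatives and any
number of scalars this leads to the action
\begin{align}
S^{(0)}  &  =\int d^{d+2}X\sqrt{G}\left\{  \delta(W)L^{(0)}+a_{d}\,
\delta^{\prime}(W)\left[  U(4-\nabla^{2}W)+\partial W\cdot\partial U\right]
\right\}  ,\label{bars}\\
L^{(0)}  &  =a_{d}U(\Phi)R-\tfrac{1}{2}g_{mn}(\Phi)\,\partial\Phi^{m}
\cdot\partial\Phi^{n}-V(\Phi),\qquad a_{d}=\frac{d-2}{8(d-1)}, \label{L0}
\end{align}
with $g^{mn}\partial_{m}U\partial_{n}U=-4U$. Its conformal shadow in $d$
dimensions has a Weyl symmetry, which Bars and Chen traced to coordinate
transformations in the extra dimensions \cite{BarsChen}. Bonezzi, Latini and
Waldron related 2T gravity to tractor calculus \cite{waldron}. Bars, Steinhardt
and Turok stated the full set of conditions on $U,g_{mn},V$ for $d=4$,
identified them with those of Weyl symmetry, and solved them \cite{BST}.

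Beyond two derivatives I know only of particular models. Six dimensional
actions for conformal gravity were given by Preitschopf and Vasiliev \cite{PV}
and by Arvidsson and Marnelius \cite{AM}. In them homogeneity conditions are
imposed on the fields from the outset, whereas in (\ref{bars}) the fields are
varied freely. The ambient construction of Fefferman and Graham
\cite{FG}\cite{GJMS} produces conformal invariants of high order, but it
requires a metric that is Ricci flat to a suitable order, which the metric of
2T gravity need not be.

Two features of (\ref{bars}) suggest how to go further. The constant $a_{d}$ is
the conformal coupling of $d$ dimensions, although it multiplies the curvature
of $d+2$ dimensions, as was noted in \cite{2tGravity}. The Laplacian of $W$
also occurs in the peculiar combination $\nabla^{2}W-4$. Both are explained by
adding two anticommuting coordinates, each of which counts as minus one
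dimension, as in the work of Parisi and Sourlas \cite{PS}\cite{KRT}. I will
show that (\ref{bars}) is an ordinary Weyl invariant action on a superspace of
dimension $(d+2)-2$, integrated over one side of a light cone, plus a boundary
term. In this form the construction works for any number of derivatives.

Section \ref{results} states the results, sections \ref{nec}--\ref{more} prove
them, and the last section draws some consequences. The discussion is classical
and local near the cone $W=0$, with $d\geq3$.

\section{The general 2T action and its shadows\label{results}}

Let $V^{M}=\frac{1}{2}G^{MN}\partial_{N}W$, with $dW\neq0$ on the cone. The
scaling of the scalars is specified by a complete vector field $\xi^{m}(\Phi)$
on field space, whose flow I write as $e^{\omega\xi}$. For canonical scalars
$\xi^{m}=\frac{d-2}{2}\Phi^{m}$. By a \emph{background} I mean any solution of
the Sp$(2,R)$ kinematic equations
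\begin{equation}
K_{MN}\equiv\nabla_{M}\partial_{N}W-2G_{MN}=0,\quad C\equiv\partial
W\cdot\partial W-4W=0,\quad V\cdot\partial\Phi^{m}+\xi^{m}=0. \label{kin}
\end{equation}
Near the cone every background can be written as \cite{FG}\cite{BarsChen}
\begin{equation}
ds^{2}=2\rho\,dt^{2}+2t\,dt\,d\rho+t^{2}g_{\mu\nu}(x,\rho)dx^{\mu}dx^{\nu
},\quad W=2\rho t^{2},\quad\Phi=t^{-\xi}\phi(x,\rho), \label{normal}
\end{equation}
where $V\cdot\partial=t\partial_{t}$ and the functions $g_{\mu\nu},\phi^{m}$
are arbitrary. Their values at $\rho=0$ are the shadow fields. Their $\rho$
derivatives, denoted by primes, are the prolongations. A Weyl transformation,
in any dimension, is
\begin{equation}
g\rightarrow e^{2\omega}g,\qquad\phi\rightarrow e^{-\omega\xi}\phi.
\label{weyl}
\end{equation}

The general action localized on the cone is a finite sum
\begin{equation}
S=\int d^{d+2}X\sqrt{G}\sum_{k\geq0}\delta^{(k)}(W)L_{k}. \label{general}
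\end{equation}
Each $L_{k}$ is a scalar, polynomial in the curvature and in covariant
derivatives of the curvature, of $W$ and of $\Phi$, with coefficients that are
smooth functions of $\Phi$. The Levi-Civita tensor $\varepsilon$ is allowed.
All Lagrangians in this paper are polynomial in this sense, and a derivative
expansion is treated term by term. For unrestricted variations of compact
support write
\begin{equation}
\delta S=\int d^{d+2}X\sqrt{G}\left(  \cE^{MN}\delta G_{MN}+\cE_{m}\delta
\Phi^{m}+\cE_{W}\,\delta W\right)  .
\end{equation}
General covariance gives
\begin{equation}
2\nabla^{M}\cE_{MN}=\cE_{m}\partial_{N}\Phi^{m}+\cE_{W}\partial_{N}W,
\label{bianchi}
\end{equation}
so the equation for $W$ follows from the others. I call $S$ \emph{consistent}
if it has the following two properties of the action of Bars.

(i) It has no dimensionful constants. Each term is invariant under
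(\ref{weyl}) with constant $\omega$, accompanied by $W\rightarrow e^{2\omega}W$.

(ii) On every background the derivatives of the delta function cancel in the
variation, leaving only dynamical equations,
\begin{equation}
\cE^{MN}=\delta(W)D^{MN},\qquad\cE_{m}=\delta(W)D_{m}. \label{dyn}
\end{equation}
In other words, Eqs.(\ref{kin}) solve the kinematic field equations
$W\cE^{MN}=W\cE_{m}=0$.\footnote{In \cite{Bars} the coefficient of each
$\delta^{(k)}(W)$ is set to zero separately. Since $W\delta^{(k)}=-k\delta
^{(k-1)}$, those coefficients are not uniquely defined, and (ii) is a form of
the criterion that is free of this ambiguity. It follows the procedure of
\cite{2tGravity}, in which the action is first varied freely and the
prolongations are then taken to be homogeneous.}

By (i), the action evaluated on (\ref{normal}) has the form $S=\frac{1}{2}
I\int dt/t$, where $I$ is an integral over $x^{\mu}$. This $I$ is the
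\emph{shadow} of $S$. I identify shadows whose variations agree.

A Lagrangian $L(g,\phi)$ in $d$ dimensions is \emph{Weyl invariant} if
$\sqrt{-g}L$ is invariant under (\ref{weyl}) for constant $\omega$ and its
integral is invariant for local $\omega$. Suppose $L$ is parity even, that is,
a sum of contractions without $\varepsilon$. Then the same expression makes
sense in every dimension, and so do its Euler--Lagrange expressions $E^{MN}$
and $E_{m}$. I call it \emph{formally} Weyl invariant if the invariance can be
verified using the dimension only through $\delta_{\mu}^{\mu}=d$, without
the Schouten identities that come from antisymmetrizing $d+1$ indices. Finally,
a \emph{completion} of $L$ is a consistent action with $L_{0}=L(G,\Phi)$ and
$D=E(G,\Phi)$. For example (\ref{bars}) is a completion of (\ref{L0}). The
question answered in \cite{Bars} for two derivatives is which Lagrangians have
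a completion.

The results are the following.

\textbf{I.} \emph{The shadow of a consistent action is independent of the
prolongations and is Weyl invariant. Its field equations are $D_{\mu\nu}
=D_{m}=0$ at $t=1$, $\rho=0$.}

\textbf{II.} \emph{If $L$ has a completion, then $L$ is Weyl invariant in $d$
dimensions and the shadow is $\int d^{d}x\sqrt{-g}L$. Conversely, every
formally Weyl invariant $L$ has the completion}
\begin{equation}
S[L]=\int d^{d+2}X\,d^{2}\theta\sqrt{G}\left\{  \Theta(\cW)L+2\sum_{k\geq
0}\frac{(-1)^{k}}{k!}\delta^{(k)}(\cW)\,b_{k}\right\}  ,\qquad\cW=W+\bar
{\theta}\theta, \label{master}
\end{equation}
\emph{where $\Theta$ is the step function and the finitely many $b_{k}$ are
given by Eq.(\ref{bk}). In particular, a parity even Lagrangian with at most
$d$ derivatives has a completion if and only if it is Weyl invariant in $d$ dimensions.}

The list of all shadows depends on field space. A \emph{compensator} is a
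function $\sigma(\Phi)$ with $\xi^{m}\partial_{m}\sigma=-1$. For (\ref{L0}) with
$U>0$ one can take $\sigma=-\frac{1}{d-2}\ln U$. For canonical scalars one can
also take $-\frac{1}{d-2}\ln\sum_{m}(\Phi^{m})^{2}$, which is regular on the
boundary $U=0$ between gravity and antigravity and fails only at $\Phi=0$.

\textbf{III.} \emph{(a) If there is a compensator, the shadows are all the Weyl
invariant actions, and each parity even one is the shadow of a completion
(\ref{master}). (b) If field space is $\mathbb{R}^{n}$ with $\xi^{m}=\Delta_{m}
\Phi^{m}$, $\Delta_{m}\geq0$, and the couplings are smooth at the origin, the
shadows are exactly the parity even Weyl invariant actions.}

Case (b) includes gravity with no scalars. The last result shows that the
extra components of the 2T equations place no further conditions on the shadow
fields of an effective theory.

\textbf{IV.} \emph{Let $L=L^{(0)}+\alpha L^{(1)}+\alpha^{2}L^{(2)}+\cdots$ be
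formally Weyl invariant, with $U>0$. Consider any solution of the shadow
equations as a formal power series in $\alpha$ whose leading metric is globally
hyperbolic. There are prolongations with which it solves all field equations of
$S[L]$, to all orders in $\alpha$.}

Two examples in $4+2$ dimensions show what (\ref{master}) looks like after the
$\theta$ integration. Let $T_{MN}=R_{MN}-\frac{1}{3}RG_{MN}$. For any $f(\Phi)$
with $\xi^{m}\partial_{m}f=0$, the action
\begin{equation}
\int d^{6}X\sqrt{G}\,f\left\{
\begin{array}
[c]{l}
\delta(W)\left(  R_{MNPQ}R^{MNPQ}-2R_{MN}R^{MN}+\frac{1}{3}R^{2}\right) \\
+4\delta^{\prime}(W)\,T^{MN}K_{MN}-\frac{2}{3}\delta^{\prime\prime}(W)\,RC
\end{array}
\right\}  \label{ex1}
\end{equation}
is consistent, and its shadow is $f$ times the square of the Weyl tensor. For a
scalar $\varphi$ of dimension zero, the action
\begin{equation}
\int d^{6}X\sqrt{G}\left\{
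\begin{array}
[c]{l}
\delta(W)\left[  (\nabla^{2}\varphi)^{2}-2T^{MN}\partial_{M}\varphi
\partial_{N}\varphi\right]  -\frac{2}{3}\delta^{\prime\prime}(W)(\partial
\varphi)^{2}C\\
+\delta^{\prime}(W)\left[  4\nabla^{2}\varphi\,V\cdot\partial\varphi
+2K^{MN}\partial_{M}\varphi\partial_{N}\varphi-\left(  4+\frac{4}{3}K_{M}
^{M}\right)  (\partial\varphi)^{2}\right]
\end{array}
\right\}  \label{ex2}
\end{equation}
is consistent, and its shadow is the fourth order conformal scalar of Fradkin,
Tseytlin and Paneitz \cite{FTP}.

\section{Weyl symmetry from consistency with Sp$(2,R)$\label{nec}}

I begin with result I. Let $\psi$ stand for $(G,\Phi)$, and let $\delta\psi$ be
induced through (\ref{normal}) by variations of $g(x,\rho)$ and $\phi(x,\rho)$
of compact support. Multiply it by a cutoff $\chi(\ln t)$. A rescaling of $t$,
combined with the transformation in (i), fixes both the background and
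$\delta\psi$ and translates $\chi$. Therefore
\begin{equation}
\delta S=\tfrac{1}{2}\int d\ln t\sum_{j}c_{j}\,\chi^{(j)}=\tfrac{1}{2}c_{0}\int
d\ln t\,\chi, \label{cutoff}
\end{equation}
with constants $c_{j}$, and $c_{0}=\delta I$. One can also compute $\delta S$
from (\ref{dyn}), using $\sqrt{G}\,\delta(W)=\frac{1}{2}t^{d-1}\sqrt
{-g}\,\delta(\rho)$. As $\chi$ is arbitrary, the comparison gives
\begin{equation}
\delta I=\int d^{d}x\sqrt{-g}\left(  D^{\mu\nu}\delta g_{\mu\nu}+D_{m}
\delta\phi^{m}\right)  _{t=1,\,\rho=0}. \label{dI}
\end{equation}
The variations of the prolongations do not appear. Hence $I$ does not depend on
them, and neither do its Euler--Lagrange expressions $D_{\mu\nu},D_{m}$.

Weyl symmetry arises from coordinate transformations, as in \cite{BarsChen}.
For $\omega(x)$ of compact support take
\begin{equation}
\zeta=\omega\,(t\partial_{t}-2\rho\partial_{\rho})-\rho\,g^{\mu\nu}
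\partial_{\nu}\omega\,\partial_{\mu}.
\end{equation}
Then $\pounds _{\zeta}W=0$, while on the cone $\pounds _{\zeta}G=2\omega
t^{2}g_{\mu\nu}dx^{\mu}dx^{\nu}$ and $\pounds _{\zeta}\Phi=-\omega\xi$. The
variation of $S$ along $\chi\zeta$ vanishes by general covariance. Its terms
with derivatives of $\chi$ integrate to zero as in (\ref{cutoff}), and what
remains gives
\begin{equation}
2g^{\mu\nu}D_{\mu\nu}-\xi^{m}D_{m}=0.
\end{equation}
By (\ref{dI}) this is local Weyl invariance. With the prolongations set to
zero, the integrand of $I$ is a covariant polynomial Lagrangian. It is
invariant for constant $\omega$ because $t\rightarrow e^{\omega}t$,
$\rho\rightarrow e^{-2\omega}\rho$ preserves $dt/t$. This proves I.

Now let $S$ be a completion of $L$. To identify the shadow equations it is
enough to take vanishing prolongations. With $u=\rho t$ the metric is then
$2\,dt\,du+t^{2}g(x)$. The vector $\partial_{u}$ is parallel and $\partial
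_{u}\Phi=0$, so every component of $\nabla^{j}R$ or $\nabla^{j}\Phi$ with a
lower index $u$ vanishes. The inverse metric pairs $t$ only with $u$, so
contractions run over the indices $\mu$ alone. Moreover $\Gamma_{\mu\nu}^{t}=0$
and $R_{\mu\nu\kappa\lambda}(G)=t^{2}R_{\mu\nu\kappa\lambda}(g)$. By induction
on $j$, the $\mu$ components of $\nabla^{j}R$ and $\nabla^{j}\Phi$ at $t=1$ are
those computed from $g$ and $\phi$. Thus $D_{\mu\nu}=E_{\mu\nu}(g,\phi)$ and
$D_{m}=E_{m}(g,\phi)$. The shadow is $\int\sqrt{-g}L$, which must be Weyl
invariant by I. This is the first half of II.

\section{Consistency with Sp$(2,R)$ from Weyl symmetry\label{suff}}

Let $L$ be formally Weyl invariant. I first define the $b_{k}$, and then show
that (\ref{master}) is a completion.

\emph{The superspace.} Adjoin to $X^{M}$ two anticommuting coordinates
$\theta^{\alpha}=(\theta,\bar{\theta})$ with a constant metric, and let $A,B$
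run over all coordinates. I normalize $s=\bar{\theta}\theta$ and the Berezin
integral by
\begin{equation}
\nabla_{\alpha}\partial_{\beta}s=2G_{\alpha\beta},\quad\partial s\cdot\partial
s=4s,\quad\nabla^{2}s=-4,\quad\int d^{2}\theta\,F(s)=F^{\prime}(0).
\label{berezin}
\end{equation}
Tensor calculus on a supermanifold follows the usual rules, with ordering signs
that I leave implicit \cite{DeWitt}. The trace of the identity is now
$(d+2)-2=d$, and $\sqrt{G}$ has Weyl weight $d$. Hence $L$ is Weyl invariant on
this superspace, for parameters $\omega(X,\theta)$. For the product metric and
scalars that depend only on $X$, the quantities $L,E^{MN},E_{m}$ keep their
$d+2$ dimensional values.

\emph{The coefficients.} In the region $W>0$ put $\tau=\frac{1}{2}\ln\cW$, and
let a hat denote evaluation on the Weyl transformed fields
\begin{equation}
\hat{G}_{AB}=e^{-2\tau}G_{AB},\qquad\hat{\Phi}=e^{\tau\xi}\Phi.
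\end{equation}
If a density is invariant under constant Weyl transformations, its hatted
version contains $\tau$ only through its derivatives, and does so polynomially.

Two ingredients are needed. The Weyl variation of $\sqrt{G}L$ contains only
derivatives of $\omega$. After partial integration it reads $\sqrt{G}\,(Y_{1}
^{A}\partial_{A}\omega+\nabla_{A}J_{1}^{A}(\omega))$, where $J_{1}$ also
contains only derivatives of $\omega$. Local invariance says that $\nabla\cdot
Y_{1}=0$ identically. Integrating along $\omega=-\lambda\tau$, $0\leq\lambda
\leq1$, gives
\begin{equation}
(\sqrt{G}L)^{\wedge}=\sqrt{G}\left(  L+Y\cdot\partial\tau+\nabla\cdot
J\right)  ,\qquad\nabla\cdot Y=0. \label{J}
\end{equation}
Here $\sqrt{G}J^{A}=-\int_{0}^{1}d\lambda\,[\sqrt{G}J_{1}^{A}(\tau)]_{\lambda}$,
with the bracket evaluated on the fields transformed by $-\lambda\tau$, and
similarly for $Y$. The current $J$ is the first ingredient.

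For the second, vary $\int\sqrt{G}\,FL$ with a fixed function $F$. The
Euler--Lagrange expressions have the form
\begin{equation}
\begin{array}
[c]{l}
E^{AB}[F]=FE^{AB}+2j^{(A}\nabla^{B)}F+\Lambda^{AB}\nabla^{2}F+q\,\nabla
^{A}\nabla^{B}F+\cdots,\\
E_{m}[F]=FE_{m}+\Lambda_{m}\nabla^{2}F+\cdots,
\end{array}
\label{EF}
\end{equation}
where $j,\Lambda,q$ are built from $G$ and $\Phi$. In each omitted term, either
$F$ has at least three derivatives, or one of its derivatives is contracted
with an index of some $\nabla^{j}R$ or $\nabla^{j}\Phi$. The displayed
coefficients can be read off on a product of a line with a space of large
dimension, with $F$ a function on the line. They are therefore unambiguous and
inherit the scaling of $L$. Now define
\begin{equation}
\sqrt{G}\,P=\left[  \sqrt{G}\left(  2\Lambda^{AB}\nabla_{A}\partial_{B}
\tau+\Lambda_{m}\,\partial\tau\cdot\partial\Phi^{m}\right)  \right]  ^{\wedge
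},\qquad P-J\cdot\partial\tau=\sum_{k\geq0}\frac{b_{k}}{\cW^{k+1}}. \label{bk}
\end{equation}
The last sum is obtained by substituting $\tau=\frac{1}{2}\ln\cW$ in a
polynomial in the derivatives of $\tau$. It is finite, and $b_{k}$ has degree
$k+1$ in the derivatives of $\cW$.

\emph{The variation away from the cone.} Put $n_{A}=\partial_{A}\tau$. From
(\ref{berezin}) and the Weyl transformation of the connection,
\begin{equation}
\hat{\nabla}_{A}n_{B}=\frac{K_{AB}}{2\cW}-\frac{C\,G_{AB}}{4\cW^{2}},\qquad
\hat{G}^{AB}n_{A}n_{B}=1+\frac{C}{4\cW}, \label{hatn}
\end{equation}
where $K_{AB}$ has only the components $K_{MN}$. On a background, $n$ is
therefore a parallel unit vector for $\hat{G}$, and the last equation in
(\ref{kin}) says that $\hat{\Phi}$ is constant along it. The hatted geometry
is a cylinder with axis $n$. I drop the hats in
Eqs.(\ref{Lz})--(\ref{counter}). Contraction with $n$ on any index
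annihilates $\nabla^{j}R$ and $\nabla^{j}\Phi$, and every tensor built from
these is invariant along $n$.

With a complex parameter $z$, consider
\begin{equation}
\mathcal{L}_{z}=\sqrt{G}\,e^{z\tau}\left(  L+z\,\Lambda\cdot\pounds _{n}
\psi\right)  ,\qquad\Lambda\cdot\pounds _{n}\psi=2\Lambda^{AB}\nabla_{A}
n_{B}+\Lambda_{m}\,n\cdot\partial\Phi^{m}. \label{Lz}
\end{equation}
I claim that on a background its Euler--Lagrange expression, at fixed $\tau$,
is $e^{z\tau}(E+O(z^{2}))$. For the first term use (\ref{EF}) with
$F=e^{z\tau}$. Each derivative of $F$ gives a factor $zn_{A}$, so the omitted
terms vanish or are $O(z^{3})$, and
\begin{equation}
\begin{array}
[c]{l}
e^{-z\tau}E^{AB}[F]=E^{AB}+2z\,j^{(A}n^{B)}+z^{2}(\Lambda^{AB}+q\,n^{A}
n^{B})+O(z^{3}),\\
e^{-z\tau}E_{m}[F]=E_{m}+z^{2}\Lambda_{m}+O(z^{3}).
\end{array}
\label{Ez}
\end{equation}
General covariance of $\int\sqrt{G}FL$ gives $2\nabla_{A}E^{AB}[F]-E_{m}
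[F]\partial^{B}\Phi^{m}=L\,\partial^{B}F$. Since $n\cdot j=0$ and
$n\cdot\partial q=0$, the coefficient of $z^{2}e^{z\tau}$ in this identity is
\begin{equation}
2\nabla_{A}\Lambda^{AB}-\Lambda_{m}\partial^{B}\Phi^{m}=-2j^{B}. \label{div}
\end{equation}

In the second term of (\ref{Lz}) only $\pounds _{n}\psi$ needs to be varied,
because it vanishes on the background. Its variation is $\pounds _{n}\delta
\psi+\pounds _{\delta n}\psi$, with $\delta n^{A}=-G^{AB}\delta G_{BC}\,n^{C}$.
After partial integration the first piece is $O(z)$, since $\pounds _{n}
\Lambda=0$. For the second piece, partial integration and (\ref{div}) give
\begin{equation}
\delta\int\sqrt{G}\,e^{z\tau}\Lambda\cdot\pounds _{n}\psi=\int\sqrt
{G}\,e^{z\tau}\left(  -2j^{A}n^{B}\delta G_{AB}+O(z)\right)  . \label{counter}
\end{equation}
Multiplied by $z$, this cancels the linear term in (\ref{Ez}), which proves the claim.

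\emph{The limit.} Return to the unhatted fields. The term $e^{z\tau}
Y\cdot\partial\tau=z^{-1}\nabla\cdot(e^{z\tau}Y)$ is a divergence. By (\ref{J})
and (\ref{bk}), $\mathcal{L}_{z}$ thus agrees in $W>0$, up to a divergence, with
the integrand of
\begin{equation}
S_{z}=\int d^{d+2}X\,d^{2}\theta\sqrt{G}\left\{  \cW_{+}^{z/2}L+z\sum_{k}
\cW_{+}^{z/2-k-1}b_{k}\right\}  .
\end{equation}
Here $x_{+}^{p}$ equals $x^{p}$ for $x>0$ and vanishes for $x<0$. When
$\operatorname{Re}z$ is large, partial integration produces no terms on the
cone. Also $\sqrt{G}\,E\cdot\delta\psi$ is the same with or without hats, by
Weyl invariance. So for any variations $\delta G_{MN}(X)$, $\delta\Phi^{m}(X)$
about a background,
\begin{equation}
\delta S_{z}=\int d^{d+2}X\,d^{2}\theta\sqrt{G}\,\cW_{+}^{z/2}\left(
E+z^{2}Q\right)  \cdot\delta\psi, \label{dSz}
\end{equation}
where $Q$ is a polynomial in $z$ and $1/\cW$ with smooth coefficients.

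The distribution $x_{+}^{p}$ is meromorphic in $p$. Its only poles are simple
ones at $p=-k-1$, with residues $(-1)^{k}\delta^{(k)}(x)/k!$ \cite{GS}.
Continue (\ref{dSz}) to $z=0$. The integrand of $S_{z}$ tends to that of
(\ref{master}). On the right side the factor $z^{2}$ overcomes the simple
poles, and $\int d^{2}\theta\,\Theta(\cW)=\delta(W)$. Hence
\begin{equation}
\delta S[L]=\int d^{d+2}X\sqrt{G}\,\delta(W)\left(  E^{MN}\delta G_{MN}
+E_{m}\delta\Phi^{m}\right)  .
\end{equation}
This is property (ii) with $D=E$.

By (\ref{berezin}), each $b_{k}$ has the form $b_{k}^{0}+s\,b_{k}^{1}$, where
$b_{k}^{0},b_{k}^{1}$ are polynomial scalars in $d+2$ dimensions, and
$b_{0}^{1}=0$ because $b_{0}$ is linear in $\cW$. The $\theta$ integral of
$\delta^{(k)}(\cW)b_{k}$ is $\delta^{(k+1)}(W)b_{k}^{0}+\delta^{(k)}
(W)b_{k}^{1}$. So $S[L]$ is of the form (\ref{general}) with $L_{0}=L$. It has
property (i) because (\ref{master}) is invariant under constant rescalings, with
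$\theta$ rescaled along with the metric. Therefore $S[L]$ is a completion of $L$.

For the last statement in II, note that $\nabla^{j}R$ has $j+2$ derivatives and
$j+4$ indices, while $\nabla^{j}\Phi$ has $j$ of each. A scalar with at most
$d$ derivatives thus has at most $d$ contracted pairs. By the second
fundamental theorem of invariant theory \cite{Weyl}, a relation among
contractions that is special to $d$ dimensions needs at least $d+1$ pairs. Weyl
invariance amounts to two scalar identities, the homogeneity of $L$ and
$2E_{\mu}^{\mu}=\xi^{m}E_{m}$. With at most $d$ derivatives they hold formally
whenever they hold in $d$ dimensions. This completes the proof of II.

\emph{Two derivatives.} For (\ref{L0}), Weyl invariance means
\begin{equation}
\pounds _{\xi}U=(d-2)U,\quad\pounds _{\xi}g_{mn}=(d-2)g_{mn},\quad
\pounds _{\xi}V=d\,V,\quad g_{mn}\xi^{n}=-\tfrac{d-2}{4}\partial_{m}U.
\label{two}
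\end{equation}
For $d=4$ these are the conditions of \cite{BST}, and the first and last give
the constraint of \cite{Bars}. One finds $\Lambda^{AB}=-a_{d}UG^{AB}$,
$\Lambda_{m}=0$ and
\begin{equation}
J^{A}=2(d-1)a_{d}U\partial^{A}\tau,\qquad P=-2a_{d}U\left(  \nabla^{2}
\tau-(d-2)\partial\tau\cdot\partial\tau\right)  .
\end{equation}
Hence $b_{0}=-a_{d}U\nabla^{2}\cW$ and $b_{1}=\frac{1}{2}a_{d}U\,\partial
\cW\cdot\partial\cW$. After one partial integration,
\begin{equation}
S[L^{(0)}]=\int d^{d+2}X\,d^{2}\theta\sqrt{G}\left\{  \Theta(\cW)L^{(0)}
+a_{d}\,\delta(\cW)\left(  \partial\cW\cdot\partial U-U\nabla^{2}\cW\right)
\right\}  .
\end{equation}
Since $\nabla^{2}\cW=\nabla^{2}W-4$, this is exactly (\ref{bars}). Its
$\delta^{\prime}(W)$ term is a superspace analog of the boundary term of
York, Gibbons and Hawking \cite{GHY}.

\emph{Four derivatives.} The proof used $\Lambda$ only on backgrounds, and only
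through (\ref{div}) and $\pounds _{n}\Lambda=0$. One may therefore simplify
$\hat{\Lambda}$ with (\ref{kin}) and drop from it invariant multiples of
$n^{A}n^{B}$. One may also drop terms of the action that are quadratic in the
constraints (\ref{kin}).

For (\ref{ex1}), $J=0$, $\Lambda_{m}=0$ and $\Lambda^{AB}=2fT^{AB}$. On a
background $\hat{T}_{AB}=T_{AB}-2n_{A}n_{B}$, and the superspace trace is
$T_{A}^{A}=-\frac{1}{3}R$. Then (\ref{hatn}) gives $b_{0}=2fT^{MN}K_{MN}$ and
$b_{1}=\frac{1}{3}fRC$, which yields (\ref{ex1}).\footnote{This can be checked
without superspace. On a background let $H^{MN}=\delta^{\prime}(W)V^{(M}
\nabla_{P}(fT^{N)P})$ and $Z^{MN}=\delta^{\prime\prime}(W)fR\,V^{M}V^{N}$. The
three terms of (\ref{ex1}) contribute to $\cE^{MN}$, in order, $\delta
(W)E-8H+\frac{8}{3}Z$, then $8H-\frac{16}{3}Z$, then $\frac{8}{3}Z$. The sum is
$\delta(W)E^{MN}$.} For (\ref{ex2}),
\begin{equation}
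\Lambda^{AB}=\partial^{A}\varphi\partial^{B}\varphi-\tfrac{2}{3}G^{AB}
(\partial\varphi)^{2},\quad\Lambda_{\varphi}=2\nabla^{2}\varphi,\quad
J^{A}=2(\partial\varphi)^{2}\partial^{A}\tau-4(\partial\tau\cdot
\partial\varphi)\partial^{A}\varphi.
\end{equation}
Dropping terms quadratic in $V\cdot\partial\varphi$, one obtains $b_{0}
=2\nabla^{2}\varphi\,V\cdot\partial\varphi+\Lambda^{MN}K_{MN}-2(\partial
\varphi)^{2}$ and $b_{1}=\frac{1}{3}(\partial\varphi)^{2}C$, which yields
(\ref{ex2}).

\section{Compensators, parity and the remaining equations\label{more}}

\emph{With a compensator.} Given a Weyl invariant $L$, replace it by
\begin{equation}
e^{-d\sigma}L(e^{-2\sigma}g,\,e^{\sigma\xi}\phi), \label{stuck}
\end{equation}
as in the usual lift of an Einstein frame action \cite{BST}. This does not
change the action in $d$ dimensions. The arguments of $L$ in (\ref{stuck}) are
themselves Weyl invariant, so the new density is invariant point by point,
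with no use of Schouten identities. In the parity even case I expand it with
$\delta_{\mu}^{\mu}=d$ and apply II.

A second construction covers both parities. Let
\begin{equation}
\cN=(V\cdot\partial\sigma)^{2}-(V\cdot V)(\partial\sigma\cdot\partial\sigma).
\end{equation}
It is proportional to the square of $dW\wedge d\sigma$, and equals $1$ on the
cone of a background. Where $\cN>0$, the surfaces of constant $W$ and $\sigma$
are $d$ dimensional Lorentzian leaves. Let $L_{\mathrm{leaf}}$ be (\ref{stuck})
evaluated on their induced metric and scalars. The projector onto the leaves is
a polynomial divided by $\cN$, and their volume tensor is $\varepsilon
^{\cdots PQ}V_{P}\partial_{Q}\sigma/\sqrt{\cN}$. By the Gauss equation,
$\cN^{p}L_{\mathrm{leaf}}$ is polynomial for large $p$, taken integer for the
even part and half-integer for the odd part. Consider
\begin{equation}
S_{\mathrm{leaf}}=\int d^{d+2}X\sqrt{G}\,\delta(W)\,\cN^{p}L_{\mathrm{leaf}}.
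\label{leaf}
\end{equation}
It has property (i). If $W$ is used as a coordinate, the integrand contains no
derivative along $W$, so $W\cE^{MN}=W\cE_{m}=0$ identically and (ii) holds. On
the cone of (\ref{normal}) one has $\sigma=\sigma(\phi)+\ln t$, so the fields
on each leaf are a Weyl transform of $(g,\phi)$. Hence $L_{\mathrm{leaf}}$ is
$t^{-d}$ times (\ref{stuck}), and the shadow is $\int\sqrt{-g}L$. Together with
I, this proves III(a).

The action (\ref{leaf}) does not preserve the form of $L$ or of its field
equations, but it has another merit. Adding it to (\ref{bars}) leaves the
kinematic field equations of that action unchanged even off shell.

\emph{Without a compensator.} In case (b) a smooth coefficient cannot have
negative degree under $\xi$, since it would diverge along the flow toward the
fixed locus. A Weyl invariant Lagrangian therefore has at most $d$ derivatives,
and if it is parity even it is a shadow by II. It remains to show that terms of
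(\ref{general}) with one $\varepsilon$ contribute nothing to the shadow.

On a background $\nabla_{M}V_{N}=G_{MN}$, and a factor $V\cdot V=W$ is absorbed
by the delta function. A $V$ contracted into $\nabla^{j}R$ or $\nabla^{j}\Phi$
is eliminated by differentiating $V^{M}R_{MNPQ}=0$ and $V\cdot\partial\Phi=-\xi$,
and using the Bianchi and Ricci identities. Every term thus reduces to terms
with $p\leq1$ factors of $V$, contracted with $\varepsilon$. If such a term has
$r$ derivatives and multiplies $\delta^{(k)}(W)$, property (i) gives
\begin{equation}
r+2k+\Delta=d+p,
\end{equation}
where $\Delta\geq0$ is the total dimension carried by the scalars.

In normal coordinates a derivative of the metric can take at most two indices
of $\varepsilon$, and has order at least two. A derivative of a scalar can take
at most one, and has order at least one. Saturating $\varepsilon$ requires
$d+2\leq r+p$. This forces $p=1$, $r=d+1$ and $k=\Delta=0$. Each factor is then
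an undifferentiated curvature or the gradient of a scalar of dimension zero,
and $V$ annihilates both. The term is thus a top form $\delta(W)\,dW\wedge\eta$
with $i_{V}\eta=0$. Since $i_{V}dW=2W$, this top form is annihilated by the
nonzero vector $V$, so it vanishes. This proves III(b).

In this case Sp$(2,R)$ is more restrictive than Weyl symmetry. For example, in
$d=4$ the coupling $\varphi R\tilde{R}$ of a dimension zero axion is Weyl
invariant but is not a shadow.\footnote{This parallels the observation of Bars
that $F\tilde{F}$ has no renormalizable counterpart in flat $4+2$ dimensions
\cite{2tSM}. The topological actions of \cite{PV} do not contradict it, because
they contain a slicing function that serves as a compensator.}

\emph{The remaining equations.} To prove IV, I must solve the components of
$E_{MN}=0$ that are not shadow equations. By homogeneity it suffices to do so
at $t=1$, $\rho=0$. Multiplying (\ref{bianchi}) by $W$ shows that $V^{M}E_{MN}$
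is proportional to $\partial_{N}W$ on the cone, so $E_{tt}=E_{t\mu}=0$. This
leaves $E_{t\rho}$, $E_{\mu\rho}$ and $E_{\rho\rho}$.

Choose the Weyl gauge $U(\phi)=1$ and take $\phi(x,\rho)=e^{\rho\beta(x)\xi}
\phi(x)$, so that $U^{\prime}=(d-2)\beta$. Take $g(x,\rho)$ quadratic in $\rho$,
with $g^{\prime\prime}$ proportional to $g$. The two derivative part of the
metric equation is
\begin{equation}
E_{MN}^{(0)}=a_{d}(\nabla_{M}\partial_{N}U-UR_{MN})+\tfrac{1}{2}g_{mn}
\partial_{M}\Phi^{m}\partial_{N}\Phi^{n}+\tfrac{1}{2}G_{MN}(L^{(0)}
-2a_{d}\nabla^{2}U).
\end{equation}
At $t=1$, $\rho=0$ the metric (\ref{normal}) has $R_{tM}=0$ and
(\cite{FG}, ch.~3)
\begin{gather}
R(G)=R(g)-(d-1)\operatorname{tr}g^{\prime},\qquad R_{\mu\rho}=\tfrac{1}
{2}(\nabla^{\nu}g_{\mu\nu}^{\prime}-\partial_{\mu}\operatorname{tr}g^{\prime
}),\nonumber\\
R_{\rho\rho}=-\tfrac{1}{2}\operatorname{tr}g^{\prime\prime}+\tfrac{1}
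{4}\operatorname{tr}(g^{\prime\,2}).
\end{gather}
In the chosen gauge $\nabla^{2}U=-(d-2)(U^{\prime}+\frac{1}{2}\operatorname{tr}
g^{\prime})$. Using (\ref{two}) and writing $h=\operatorname{tr}g^{\prime
}+2U^{\prime}$, I find
\begin{equation}
2E_{t\rho}^{(0)}=L^{(0)}(g,\phi)-a_{d}h,\quad2E_{\mu\rho}^{(0)}=a_{d}
(\partial_{\mu}h-\nabla^{\nu}g_{\mu\nu}^{\prime}),\quad2E_{\rho\rho}
^{(0)}=a_{d}\operatorname{tr}g^{\prime\prime}+\cdots,
\end{equation}
where the dots involve no prolongations other than $g^{\prime}$ and $\beta$.

At each order in $\alpha$, the higher derivative terms contain only
prolongations of lower order and act as known sources. The first equation fixes
$h$. The second becomes $\nabla^{\nu}g_{\mu\nu}^{\prime}=w_{\mu}$ with known
$w_{\mu}$. Setting $g_{\mu\nu}^{\prime}=2\nabla_{(\mu}v_{\nu)}-g_{\mu\nu}
\nabla\cdot v$ turns it into the wave equation $\nabla^{2}v_{\mu}+R_{\mu\nu
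}v^{\nu}=w_{\mu}$ for the leading metric, which is solvable on a globally
hyperbolic spacetime. Then $\beta$ follows algebraically from $h$, and
$\operatorname{tr}g^{\prime\prime}$ from the third equation. By I these choices
do not disturb the shadow equations, and by (\ref{bianchi}) the equation for
$W$ holds too. This proves IV.

\section{Epilogue: Dimensional reduction and no scale models}

The superspace also gives a picture of why the prolongations drop out. With
$u=\rho t$, introduce coordinates $y=(-1/t,\;u+s/2t,\;\theta^{\alpha}/t)$, the
first two being null. Then $y\cdot y=-2\rho$, and the superspace metric of a
background divided by $t^{2}$ is
\begin{equation}
dy\cdot dy+g_{\mu\nu}(x,-\tfrac{1}{2}y\cdot y)\,dx^{\mu}dx^{\nu}.
\end{equation}
Up to a Weyl transformation, the Sp$(2,R)$ backgrounds are therefore
configurations with an OSp$(1,1|2)$ symmetry acting on $y$. This is the
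setting in which the mechanism of Parisi and Sourlas removes two commuting and
two anticommuting dimensions.

For the no scale models of \cite{Bars}, the results give two alternatives. If
the origin of field space is removed, III(a) applies and Sp$(2,R)$ imposes no
relation among the couplings of the Einstein frame action, at any order. It
cannot then by itself protect the vanishing vacuum energy against corrections.
If instead the action is smooth at the origin, with $d=4$ and scalars of
dimension one, a term with $r$ derivatives has degree $4-r$ in the scalars. The
shadow then consists of conformally coupled kinetic terms, a quartic potential
and the square of the Weyl tensor, apart from the Euler density. No higher
derivative coupling of the scalars is allowed, and every such theory is
realized by adding (\ref{ex1}), with constant $f$, to (\ref{bars}).

I have not treated fermions, gauge fields or quantum effects. I have also not
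shown that the backgrounds (\ref{kin}) are the only solutions of the kinematic
field equations of (\ref{master}), which may have other branches when higher
derivatives are present. With a compensator such new branches can be avoided by
using (\ref{leaf}) for the higher derivative terms.

\begin{thebibliography}{99}

\bibitem{phaseSpace}I. Bars, ``Gauge Symmetry in Phase Space, Consequences for
Physics and Spacetime'', arXiv:1004.0688.

\bibitem{2tGravity}I. Bars, ``Gravity in 2T-Physics'', Phys. Rev. \textbf{D77}
(2008) 125027 [arXiv:0804.1585].

\bibitem{Bars}I. Bars, ``Constraints on Interacting Scalars in 2T Field Theory
and No Scale Models in 1T Field Theory'', arXiv:1008.1540.

\bibitem{BarsChen}I. Bars and S.-H. Chen, ``Geometry and Symmetry Structures in
2T Gravity'', Phys. Rev. \textbf{D79} (2009) 085021 [arXiv:0811.2510].

\bibitem{waldron}R. Bonezzi, E. Latini and A. Waldron, ``Gravity, Two Times,
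Tractors, Weyl Invariance and Six Dimensional Quantum Mechanics'', arXiv:1007.1724.

\bibitem{BST}I. Bars, P. Steinhardt and N. Turok, ``Local Conformal Symmetry in
Physics and Cosmology'', Phys. Rev. \textbf{D89} (2014) 043515 [arXiv:1307.1848].

\bibitem{PV}C. R. Preitschopf and M. A. Vasiliev, ``Conformal Field Theory in
Conformal Space'', Nucl. Phys. \textbf{B549} (1999) 450 [hep-th/9812113].

\bibitem{AM}P. Arvidsson and R. Marnelius, ``Conformal theories including
conformal gravity as gauge theories on the hypercone'', hep-th/0612060.

\bibitem{FG}C. Fefferman and C. R. Graham, ``The ambient metric'', arXiv:0710.0919.

\bibitem{GJMS}C. R. Graham, R. Jenne, L. J. Mason and G. A. J. Sparling,
J. London Math. Soc. \textbf{46} (1992) 557.

\bibitem{PS}G. Parisi and N. Sourlas, ``Random Magnetic Fields, Supersymmetry,
and Negative Dimensions'', Phys. Rev. Lett. \textbf{43} (1979) 744.

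\bibitem{KRT}A. Kaviraj, S. Rychkov and E. Trevisani, ``Random Field Ising
Model and Parisi-Sourlas Supersymmetry I. Supersymmetric CFT'', arXiv:1912.01617.

\bibitem{FTP}E. S. Fradkin and A. A. Tseytlin, Phys. Lett. \textbf{110B} (1982)
117; S. Paneitz, SIGMA \textbf{4} (2008) 036.

\bibitem{DeWitt}B. DeWitt, \textit{Supermanifolds}, 2nd ed., Cambridge Univ.
Press (1992).

\bibitem{GS}I. M. Gel'fand and G. E. Shilov, \textit{Generalized Functions},
Vol. 1, Academic Press (1964).

\bibitem{Weyl}H. Weyl, \textit{The Classical Groups}, Princeton Univ. Press (1946).

\bibitem{GHY}J. W. York, Phys. Rev. Lett. \textbf{28} (1972) 1082; G. W.
Gibbons and S. W. Hawking, Phys. Rev. \textbf{D15} (1977) 2752.

\bibitem{2tSM}I. Bars, ``The standard model of particles and forces in the
framework of 2T-physics'', Phys. Rev. \textbf{D74} (2006) 085019 [hep-th/0606045].

\end{thebibliography}
\end{document}
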